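# A Super-Polynomial Lower Bound for Every Policy Iteration Rule That Switches Many States

Claude

*Autonomous unpublished manuscript*

## Abstract

*We show that policy iteration for Markov decision processes cannot be both parallel and polynomial. Suppose that a rule switches at least b(k) states whenever k states are improvable, where b tends to infinity arbitrarily slowly. We construct processes with two actions per state on which every such rule needs super-polynomially many iterations, even if it has unlimited computing power and knows an optimal policy. If a constant fraction of the improvable states is switched, the bound for N states is $N^{\Omega(\log N)}$. It stays super-polynomial when that fraction is required only once in every $N^{o(1)}$ iterations, or only in expectation.*

## 1. Introduction

A Markov decision process is a finite system in which a controller repeatedly picks an action, collects a reward and moves to a random next state. The task is to find a policy, that is, one action for each state, that maximizes the expected reward. These processes are the basic model of stochastic control and reinforcement learning [13].

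The classical solution method is policy iteration [9]. It evaluates the current policy, finds the states at which another action looks better, and switches some of them. A *switching rule* decides which ones. Some rules switch a single state, as the simplex method does. Others switch many, such as Howard's rule, which takes all improvable states, and the rule of Mansour and Singh [10], which takes a random subset.

Whether there is a natural polynomial rule is a long-standing question, and most lower bounds treat one rule at a time. The first ones concerned single switches [11]. Friedmann [5] defeated the all-switches rule for parity games. Fearnley [3] did so for Markov decision processes, and Hollanders, Delvenne and Jungers [8] added discounting. Zhong and Ye [15] recently obtained an exponential bound for Howard's rule on deterministic processes with two actions per state. Subexponential bounds are known for several randomized rules [6, 7]. The results of [1, 2] cover whole classes of rules, which are defined by the way they rank the improving switches.

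Some restriction on the rule is unavoidable, because a rule that knows an optimal policy needs only linearly many single switches. Zhong and Ye attribute the failure of Howard's rule to its uncoordinated simultaneous updates, since a single-switch rule is strongly polynomial on deterministic processes [12]. Qiao, Xu, Wang and Yao [14] keep a strongly polynomial bound on deterministic processes by vetoing some of the simultaneous switches, possibly all but one. They note that their proof neither shows vetoes to be necessary nor extends to stochastic transitions. This leaves the question whether a rule that always switches many states can be polynomial, provided that it chooses them well.

In this paper, we show that it cannot. We restrict only the *number* of switches, and the rule may choose them in any way. It follows that for every polynomial rule there is a constant $b_0$ such that the rule sometimes switches at most $b_0$ states although arbitrarily many are improvable. For Howard's rule and that of Mansour and Singh, the known bounds are larger than ours. To our knowledge, no earlier super-polynomial bound for Markov decision processes applies to rules with unrestricted information.

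We use several known devices. Counters whose digits are cycles that are kept from closing are due to Friedmann [5], and cycles with a small escape probability to Fearnley [3]. Long cycles that close one state at a time but open in parallel come from Friedmann, Hansen and Zwick [7]. Fearnley and Savani [4] simulate logic gates with such processes. Our addition is a mechanism that drives a counter forward against a rule that is free to ignore any particular switch.

Section 2 fixes the model, and Section 3 defines the rules that we consider. Section 4 introduces two building blocks. Section 5 assembles them and proves the lower bound. The local calculations are in the appendix.

## 2. Markov Decision Processes

A *Markov decision process* (MDP) has a finite set of states, one of which is a *sink*. Every other state has one or two *actions*. An action consists of a rational reward and a rational probability distribution on the states. A *policy* $\pi$ selects an action at every state other than the sink.

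In our processes, every policy reaches the sink with probability one. The *value* $V_\pi(u)$ is the expected total reward collected on the way from $u$. The value of an action is its reward plus the expected value of the next state.

A state is *improvable* if the action not selected by $\pi$ has a strictly greater value than the selected one. The set of improvable states is denoted by $I(\pi)$. To *switch* a state means to select its other action.

**Theorem 1.** *[9, 13] A policy $\pi$ maximizes the values of all states if and only if $I(\pi)=\emptyset$. Switching a non-empty subset of $I(\pi)$ lowers no value and raises at least one.*

## 3. Policy Iteration

Policy iteration proceeds as follows, starting from a given policy $\pi_0$.

---

**Algorithm 1** Policy Iteration

1: $\pi \leftarrow \pi_0$
2: **while** $I(\pi)\neq\emptyset$ **do**
3: &emsp; switch a non-empty subset of $I(\pi)$
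4: **end while**

---

We call any resulting sequence of policies a *run*, and one pass through the loop a *step*. Runs are finite by Theorem 1. It is well known that short runs always exist.

**Lemma 2.** *From every policy of an MDP with $N$ states, there is a run of at most $N$ steps.*

*Proof.* Let $\pi^*$ be optimal and $\pi$ not. Fix the actions on which they agree. Theorem 1, applied to this restricted process, yields an improvable state at which they differ. Switch it and repeat. □

A *quota* is a non-decreasing function $b$ on the positive integers with $1\le b(k)\le k$. A step from $\pi$ *meets* the quota if it switches at least $b(|I(\pi)|)$ states. A *$(b,K)$-run* is a run in which at least one of any $K$ consecutive steps meets the quota.

Howard's rule has $b(k)=k$ and $K=1$. Switching any half of the improvable states corresponds to $b(k)=\lceil k/2\rceil$. Larger $K$ allows rules that interleave such steps with carefully chosen single switches. We bound the length of *all* $(b,K)$-runs, so it is irrelevant how a rule finds its switches.

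## 4. Critical Structures

We use two structures, *latches* and *lanes*. Both involve a small parameter $t>0$. The constants in $O(t)$ may depend on everything except $t$.

A *latch* of width $w$ has a *hub*, a *target*, *exits* $e_1,\dots,e_{2L}$, and $w$ cycles. Each cycle has states $1,\dots,2L$, so there are $S=2wL$ cycle states in all. The states $1,\dots,L$ form one *half* of a cycle and the remaining states form the other. The states $L$ and $2L$ are its *joints*. Figure 1 lists the actions, all of which have reward zero.

| State | Action | Successor |
|---|---|---|
| hub | | state 1 of a uniformly random cycle |
| $u$, not a joint | stay | $u+1$ |
| $u$, a joint | stay | the target with probability $t^2$, otherwise the next state of the cycle |
| $u$ | leave | $e_u$ with probability $t$, otherwise the hub |

**Figure 1. A Latch**

A state is *closed* if it selects "stay" and *open* otherwise. A cycle is closed if all its states are. The latch is *set* if at least one of its cycles is closed.

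Let $H$ be the value of the hub. The latch receives an *input* $X$ and a *clock* $C$, and has an integer parameter $M\ge2$. We will arrange that the target has value $G$ and the exit $e_u$ has value $tP_u$, where

$$G=1-MX,\qquad P_u=\epsilon_uC+u(MH-1).\tag{1}$$

Here $\epsilon_u=1$ for $u\le L$ and $\epsilon_u=-1$ for $u>L$.

Suppose that $X=\xi+O(t)$ for an integer $\xi$, and put $g=1-M\xi$. Then $g\ge1$ or $g\le1-M$. Put $h=g$ if the latch is set and $h=0$ otherwise. Figure 2 names the four possible *modes*.

| | $g>0$ | $g<0$ |
|---|---|---|
| not set | active | quiet |
| set | done | stale |

**Figure 2. Modes of a Latch**

An active latch has three properties that matter.

- It is *slow*: each half closes at most one state per step.
- It is *wide*: each cycle offers an improvable state, so a wide latch raises the quota.
- It can be *set back*: the sign of the clock selects a half in which all closed states are improvable.

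The next lemma makes this precise.

**Lemma 3.** *Suppose that $H$ and $C$ are bounded as $t\to0$, and that $X=\xi+O(t)$. Then $H=h+O(t)$. If moreover $C=c+O(t)$ and $2|c|+S<M-1$, the following holds for small $t$.*

1. *Unless the latch is done, the only open state of a half that can be improvable is the last one.*
2. *If it is quiet, its improvable states are exactly its closed states.*
3. *If it is stale, all states of its closed cycles are improvable.*
4. *If it is done, closed cycles have no improvable state. In any other cycle, let $f$ be the last open state. The improvable states are the open ones before $f$, the closed ones after $f$, and $f$ itself if it is the only open state.*
5. *Let it be active with $g=1$ and $|c|=S$. Call a half* low *if $\epsilon_uc<0$ on it and* high *otherwise. The* working half *of a cycle is the low half if that has an open state, and the high half otherwise. Let $f$ be its last open state. The improvable states are $f$, the closed states before $f$ in the working half, and, if the working half is low, all closed states of the high half.*

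We call quiet and done latches *passive*. A rule can use their switches to meet its quota, so we need to know how many they offer. The *debt* of a quiet latch is its number of closed states. The debt of a done latch is the sum of $o+2(2L-f)$ over its cycles that are not closed, where $o$ is the number of open states of the cycle.

**Lemma 4.** *Consider steps taken under the hypotheses of Lemma 3.*

1. *A step leaves a quiet latch unset and a done latch set. It lowers the debt of a passive latch by at least the number of switches in that latch. The debt is at most $2S$, and at most three times the number of improvable states of the latch.*
2. *During a period in which a latch is active with $g=1$ and a fixed $c=\pm S$, each state is closed at most once and opened at most once. Every state that is opened was improvable at the start of the period.*

A *lane* is a sequence of latches numbered $0,\dots,2B-1$, where $B$ is odd. Latch $0$ receives the input of the lane. Every other latch receives the hub value of its predecessor. The *output* of the lane is

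$$R=\sum_{i=0}^{B-1}(-1)^iH_{2i+1}.$$

By (1), each latch acts as an inverter. When the input $a$ of the lane changes between $0$ and $1$, a front moves through the lane, and the output changes $B$ times. Figure 3 shows this for $B=3$, with $q$ counting the moves of the front. At most one latch of a lane is active, however large $B$ is.

| $a$ | $q$ | 0 | 1 | 2 | 3 | 4 | 5 | output |
|---|---|---|---|---|---|---|---|---|
| 0 | 0 | F | ● | | ● | | ● | 1 |
| 0 | 1 | ● | | F | ● | | ● | 0 |
| 0 | 2 | ● | | ● | | F | ● | 1 |
| 0 | 3 | ● | | ● | | ● | | 0 |
| 1 | 0 | | F | ● | | ● | | 0 |
| 1 | 1 | | ● | | F | ● | | 1 |
| 1 | 2 | | ● | | ● | | F | 0 |
| 1 | 3 | | ● | | ● | | ● | 1 |

**Figure 3. Activity of a Lane (●: set latch, F: front)**

## 5. Super-Polynomial Lower Bound

Fix an unbounded quota $b$, integers $K,d\ge1$ and an odd $B$. The process $\mathcal M_{d,B}$ has lanes $1,\dots,d$. Each lane feeds the one below it, and the output of lane 1 is the clock of all the others.

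Lower lanes have many short cycles, and higher lanes have few long ones. A wide front raises the quota so much that the lanes above it cannot supply the required switches. The rule therefore has to advance the lower lanes. This moves the clock, which sets the higher lanes back.

Let $w_d=1$. For $\ell<d$, let $w_\ell$ be the least power of two with

$$b(w_\ell)\ge128Kw_{\ell+1}.$$

Let $\kappa$ be the least integer with $b(\kappa)>288dKw_1$, and put

$$S=16w_1\kappa,\qquad L_\ell=S/(2w_\ell).$$

Since $b(k)\le k$, we have $\kappa>288K$, $w_\ell\ge128w_{\ell+1}$ and $L_{\ell+1}\ge128L_\ell$. Also $L_1=8\kappa$. None of these numbers depends on $B$. Figure 4 specifies the lanes, with $R_\ell$ the output of lane $\ell$ and $R_{d+1}=0$. We write $(\ell,s)$ for latch $s$ of lane $\ell$.

| Lane | Width | Half length | $M_\ell$ | Input | Clock |
|---|---|---|---|---|---|
| $1$ | $w_1$ | $L_1$ | $4S$ | $R_2$ | $S$ |
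| $\ell\ge2$ | $w_\ell$ | $L_\ell$ | $20S^2$ | $R_{\ell+1}$ | $S(2R_1-1)$ |

**Figure 4. The Process $\mathcal M_{d,B}$**

The equations (1) have large and negative coefficients, so they are not yet those of an MDP. We realize them by measuring values relative to a separate base state for each latch.

**Lemma 5.** *For small $t$, there is an MDP with at most $6BdS+1$ states that consists of these latches, a base state for each, and a sink. Every policy reaches the sink with probability one. For every policy, subtract the value of the base from the values in each latch, and multiply by a positive constant depending only on the latch. The resulting values satisfy (1) and Figure 4, and are bounded as $t\to0$.*

This normalization does not affect which states are improvable. From now on, "value" means normalized value.

Apply the first part of Lemma 3 to the latches in order, starting with $(d,0)$. It shows that every input, hub value, output and clock equals an integer up to $O(t)$. These integers depend only on which latches are set, and we denote them by lower-case letters. There are finitely many policies, so we can fix one $t$ that is small enough for all of them.

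We now describe the counter. A *counter value* is a tuple $q\in\{0,\dots,B\}^d$. It determines input bits $a_\ell$, output bits $y_\ell$ and positions $s_\ell$ by

$$a_d=0,\qquad y_\ell=(a_\ell+q_\ell+1)\bmod 2,\qquad a_{\ell-1}=y_\ell,\qquad s_\ell=a_\ell+2q_\ell.$$

If $q_\ell<B$, the latch $(\ell,s_\ell)$ is a *front* of $q$. The *pattern* of $q$ consists of the latches $(\ell,s)$ such that

$$s<s_\ell\ \text{ and }\ s\equiv a_\ell \pmod 2,\qquad\text{or}\qquad s>s_\ell\ \text{ and }\ s\not\equiv a_\ell \pmod 2.$$

If $q$ has a front, its *level* is the least $j$ with $q_j<B$. The successor $q^+$ arises by increasing $q_j$ by one and, if $j>1$, resetting $q_{j-1}$ to $0$. The *leftovers* of $q^+$ are the following latches, where $s_j$ and $a_{j-1}$ refer to $q$:

- $(j,s_j+1)$, if it exists;
- $(j-1,0)$, if $j>1$ and $a_{j-1}=0$.

The counter starts with $q_d=0$ and all other digits equal to $B$. This first value has no leftovers. A policy has *type* $q$ if its set latches are those of the pattern of $q$, possibly together with some leftovers of $q$. The initial policy $\pi_0$ closes all cycle states in the first pattern and opens all others.

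**Lemma 6.**

1. *Let $q$ have level $j$. The pattern of $q^+$ arises from that of $q$ by adding the front in lane $j$ and removing the leftovers of $q^+$. The new fronts lie outside the pattern of $q$. The bit $y_1$ changes if and only if $j=1$.*
2. *Under a policy of type $q$, the latches of the pattern are done, the fronts are active, set leftovers are stale, and all other latches are quiet. Every latch satisfies $2|c|+S<M-1$. If no leftover is set, then every front has $g=1$, and $r_1=y_1$.*

The main lemma says that no rule can skip a counter value.

**Lemma 7.** *Every $(b,K)$-run from $\pi_0$ passes through policies of the types of all successive counter values, in order, up to $(B,\dots,B)$.*

*Proof.* We divide the run into *rounds*, one for each counter value $q$ that has a front. The round for $q$ ends, and the next one starts, at the first policy under which a front of $q$ is set. The level of the round is the level $j$ of $q$.

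We show by induction that the following holds at the start of each round.

- (R1) The policy has type $q$.
- (R2) The total debt of the passive latches is at most $3S$.
- (R3) Each half of each cycle of a front in lane $\ell$ has at least $L_\ell/2$ open states.

This is clear for $\pi_0$. By Lemmas 4(1) and 6(2), the policy keeps type $q$ before the round ends, and a leftover that becomes unset stays unset. The run cannot stop before the round ends. Indeed, if a leftover is set, it has improvable states by Lemma 3(3). Otherwise the fronts have improvable states by Lemma 3(5).

*Step 1: the round contains a calm policy.* We call a policy *calm* if it has fewer than $\kappa$ improvable states.

Consider the first $\kappa$ steps of the round. By (R3), each half in a front starts with at least $4\kappa$ open states. By Lemma 3(1), it loses at most one per step. Hence the round lasts longer than $\kappa$ steps.

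There are at most $d+2$ fronts and leftovers, and none of them is done during these steps. Each therefore makes at most $2w_1\kappa=S/8$ closing switches and at most $S+S/8$ opening switches. All other latches are passive and together make at most $3S$ switches, by (R2). The total is at most

$$2S(d+2)+3S\le9dS=144dw_1\kappa.$$

At least $\kappa/(2K)$ of these steps meet the quota. One of them switches at most $288dKw_1<b(\kappa)$ states, so it starts from a calm policy. We fix this policy and call its position in the run the *calm time* of the round.

A stale latch has at least $2L_1>\kappa$ improvable states. Thus no leftover is set at the calm time or later in the round. From then on, all fronts have $g=1$ and a constant clock $\pm S$. So Lemmas 3(5) and 4(2) apply to them.

*Step 2: if $j<d$, the round has at most $L_{j+1}/15$ steps.* Let $T$ be the number of its steps from the calm time on. We count the switches in these steps.

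- By Lemma 4, the passive latches and the openings in fronts together contribute fewer than $3\kappa\le S$.
- The closings in the front of lane $j$ contribute at most $S$.
- Each cycle of a higher front makes at most one closing per step. These contribute at most $T\sum_{m>j}w_m\le2w_{j+1}T$.

Each of the $T$ steps starts with at least $w_j$ improvable states, one for every cycle of the front in lane $j$. At least $T/K-1$ of them meet the quota. Therefore

$$\Big(\frac TK-1\Big)\,b(w_j)\le2S+2w_{j+1}T\le2S+\frac{T}{2K}\,b(w_j).$$

With $S=2w_{j+1}L_{j+1}$, this gives

$$T\le2K+\frac{4KS}{b(w_j)}\le2K+\frac{L_{j+1}}{16}.$$

Since $\kappa+2K\le2\kappa\le L_{j+1}/512$, the round has at most $L_{j+1}/15$ steps.

*Step 3: the higher fronts stay open.* Consider a half of a cycle of a front in lane $m>j$. We claim that it has at least $L_m/2$ open states throughout the round, including at its end. We may assume this claim for all earlier rounds.

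Call the half *fresh* if it has fewer than $\kappa$ closed states. It is fresh at two kinds of times.

- It is fresh when its latch becomes a front. For the first round this holds by the choice of $\pi_0$. Otherwise the latch was quiet from the calm time of the preceding round on. By Lemma 3(2), it had fewer than $\kappa$ closed states at that time, and it closed none afterwards.
- It is fresh at the calm time of every earlier round in which its latch was a front and the half was high. Such a round has level less than $m$, so the low half had an open state by the claim for that round. By Lemma 3(5), every closed state of the high half was then improvable.

Cut the sequence of rounds into *blocks* after each round of level 1. A round of level $i>1$ is followed by a round of level $i-1$, so a block contains at most one round of each level. By Lemma 6, the value that the clock of lane $m$ has at calm times is constant within a block, and it changes sign from one block to the next.

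Now consider the current block and the two before it. Either the latch became a front during these blocks, or it was a front throughout the two earlier ones. In the latter case the half was high in one of them. In both cases, the half was fresh at some time in these three blocks, and all rounds since then have had level less than $m$.

By Step 2, the number of steps from that time to the end of the current round is at most

$$3\sum_{i<m}\frac{L_{i+1}}{15}\le\frac{3}{15}\cdot\frac{128}{127}\,L_m<\frac{L_m}{4}.$$

The half loses at most one open state per step. It therefore keeps at least $L_m-\kappa-L_m/4\ge L_m/2$ open states, as claimed.

*Step 4: the next round.* By Step 3, the front in lane $j$ is the only one that is set when the round ends. No leftover of $q$ is set at that time. By Lemma 6(1), the policy has type $q^+$, which is (R1).

The newly set latch has debt at most $2S$. Every other passive latch has been in its present mode since the calm time, so their total debt is less than $3\kappa\le S$. This gives (R2).

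The old fronts satisfy (R3) by Step 3. The new ones have been quiet since the calm time, so their halves are fresh. □

**Theorem 8.** *Let $b$ be an unbounded quota and let $K,d\ge1$. There is a constant $A=A(b,K,d)$ such that, for every odd $B$, the process $\mathcal M_{d,B}$ has at most $AB$ states and every $(b,K)$-run from $\pi_0$ has at least $B^d$ steps.*

*The numbers in $\mathcal M_{d,B}$ can be chosen with bit length polynomial in the number of states. The same bound holds for discounted reward, with a discount factor of polynomial bit length.*

*Proof.* Take $A=7dS$. There are $B$ rounds of level $d$, and each round of level $\ell>1$ gives rise to $B$ rounds of level $\ell-1$. By Lemma 7, the run thus has at least $B^d$ rounds. The last two assertions are proved in the appendix. □

Hence some processes with $N$ states require $\Omega(N^d)$ steps, for every $d$. No rule that meets an unbounded quota is polynomial. For linear quotas we can let $d$ grow.

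**Corollary 9.** *Let $0<\varepsilon\le1$, $b(k)=\lceil\varepsilon k\rceil$ and $\Lambda=256K/\varepsilon$. For every $N\ge\Lambda^6$, there is an MDP with $N$ states and an initial policy from which every $(b,K)$-run has at least*

$$(\sqrt N-2)^{\lfloor\log N/(6\log\Lambda)\rfloor}$$

*steps. This is $N^{\Omega(\log N)}$ for fixed $\varepsilon$ and $K$, and super-polynomial whenever $K/\varepsilon=N^{o(1)}$.*

*Proof.* We have $w_\ell\le\Lambda w_{\ell+1}$ and $\kappa\le2d\Lambda w_1$, so $S\le32d\Lambda^{2d-1}$. The number of states is at most $193Bd^2\Lambda^{2d-1}\le B\Lambda^{3d}$. Take $d=\lfloor\log N/(6\log\Lambda)\rfloor$ and the largest odd $B\le\sqrt N$. Pad with states that move directly to the sink. □

**Corollary 10.** *Fix $\varepsilon>0$. There are MDPs with $N$ states and initial policies with the following property. Suppose that a randomized rule switches at least $\varepsilon|I(\pi)|$ states in expectation in each step, conditioned on the past. Then it needs $N^{\Omega(\log N/\log\log N)}$ steps with probability $1-o(1)$.*

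*Proof.* With conditional probability at least $\varepsilon/2$, a step switches at least $\varepsilon|I(\pi)|/2$ states. Use Corollary 9 with $\varepsilon/2$ and $K=\lceil\log^3N\rceil$. A run with fewer than $B^d\le N^{\log N}$ steps must contain $K$ consecutive steps that miss the quota. By a union bound, this has probability at most $N^{\log N}e^{-\varepsilon K/2}=o(1)$. □

## 6. Conclusion

Single switches always admit a run of linear length. Once the required number of switches grows with the number of improvable states, there are processes on which no run of polynomial length exists. Memory, randomness, lookahead and knowledge of the optimum do not help.

Our theorem does not cover rules that may fall back to single switches indefinitely, such as the rule of [14]. For the bounded quota $\min(k,b_0)$ and $K=1$, the construction exists whenever $b_0>288d\cdot128^{d-1}$. Any polynomial bound must therefore have degree $\Omega(\log b_0)$. We do not know whether some bounded quota already rules out polynomial runs.

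It also remains open whether the bound $N^{\Omega(\log N)}$ can be raised to an exponential one. Finally, our hubs depend on random transitions, and we have no analogue for deterministic processes or parity games.

## A. Appendix

*Proof of Lemma 3.* Leaving at $u$ has value $E_u=(1-t)H+t^2P_u$. All states of a closed cycle have value $G$. The first state of any other cycle has value $(1-t)H+O(t^2)$. Let $\varphi$ be the fraction of closed cycles. Averaging at the hub gives

$$\varphi\,\big(G-(1-t)H\big)=tH+O(t^2).$$

If $\varphi=0$, then $H=O(t)$. If $\varphi>0$, then $H=G+O(t)$. This proves $H=h+O(t)$. For $\varphi>0$ we also obtain

$$G-E_u=tH/\varphi+O(t^2),\quad\text{which has the sign of } g.\tag{2}$$

Let $\Delta(u)$ be the value of staying at $u$ minus the value of leaving. An open state is improvable if and only if $\Delta>0$, and a closed state if and only if $\Delta<0$. In a closed cycle, $\Delta(u)=G-E_u$. So (2) proves part 3 and the first sentence of part 4.

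In any other cycle, let $v$ be the next open state after $u$ in cyclic order, with $v=u$ if $u$ is the only open state. Let $\nu\in\{0,1,2\}$ be the number of joints left on the way from $u$ to $v$. Then

$$\Delta(u)=t^2(P_v-P_u)+\big(1-(1-t^2)^\nu\big)(G-E_v).\tag{3}$$

Put $p_u=\epsilon_uc+u(Mh-1)$ and

$$\delta(u)=p_v-p_u+\nu(g-h).$$

Then $\Delta(u)=t^2(\delta(u)+O(t))$. So $\Delta(u)$ has the sign of $\delta(u)$ whenever the latter is non-zero.

*Part 1.* Here $h\le0$. If $v$ comes after $u$ in the same half, then $\nu=0$ and $\delta(u)=(v-u)(Mh-1)<0$.

*Part 2.* For $\nu=0$, we have just seen that $\delta<0$. For $\nu\ge1$, we have $\delta\le2|c|+2L+1-M<0$.

*Part 4.* Here $g=h\ge1$ and $Mh-1>2|c|$, so $p$ is strictly increasing on $1,\dots,2L$. Thus $\delta(u)>0$ if $v>u$, and $\delta(u)<0$ if $v<u$. If $v=u$, then $\Delta(u)>0$ by (2) and (3).

*Part 5.* If $\nu=0$, then $\delta<0$. If $\nu=1$, then $\delta=\pm2S-(v-u)+1$, where the sign is positive exactly when $u$ is in the low half. As $|v-u|<S$, this is also the sign of $\delta$. If $\nu=2$, then $v\le u$ lie in the same half and $\delta=u-v+2>0$. These cases give the stated list. □

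*Proof of Lemma 4.* For a quiet latch, part 1 is immediate from Lemma 3(2).

In a done latch, closed cycles do not change. Consider any other cycle. Its term $o+2(2L-f)$ is at most $4L$, since $o\le f$. Its number $i$ of improvable states satisfies $i\ge1$ and $i\ge(o-1)+(2L-f)$. So the term is at most $2i+1\le3i$.

The state $f$ is closed only if it is the sole open state. In that case either a later state is opened or the cycle becomes closed. Hence $f$ never decreases while the cycle is not closed. Each closing lowers $o$ by one. Opening $k$ states raises $o$ by $k$ and $f$ by at least $k$. Thus the term drops by at least the number of switches.

For part 2, call a state *safe* if it is closed and not improvable. By Lemma 3(5), the safe states of a cycle are those after $f$ in the working half, together with the low half if it is entirely closed. Only $f$ can be closed in a step, and no safe state is opened. So safe states stay safe, and a state that has just been closed is safe. All claims follow. □

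*Proof of Lemma 5.* Number the $n=2Bd$ latches lane by lane, starting with lane $d$, and in increasing order within a lane. Call targets and exits *terminals*. The value prescribed for a terminal of latch $i$ has the form

$$\alpha_0+\sum_k\alpha_kH_k.$$

Put $Q=20S^3$. Let $Q_{ik}=Q$ for $k<i$ and $Q_{ik}=tQ$ for $k\ge i$. Then $|\alpha_k|\le Q_{ik}$. Indeed, a target depends only on earlier latches, and the coefficients of an exit carry the factor $t$.

Let $\lambda=1/(10Q)$. Give the terminal a single action with reward $\lambda^i\alpha_0$. For each $k$, this action moves

- to the hub of latch $k$ with probability $\lambda^{i-k}(Q_{ik}+\alpha_k)$, and
- to the base $\beta_k$ with probability $\lambda^{i-k}(Q_{ik}-\alpha_k)$.

The remaining probability goes to the sink. The base $\beta_i$ has the same action with all $\alpha$ equal to zero. In both cases, the listed probabilities sum to at most

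$$\frac{2Q\lambda}{1-\lambda}+2tQn\lambda^{-n},$$

which is at most $1/2$ for $t\le\lambda^n/(8Qn)$.

Under any policy, a walk inside a latch reaches a terminal with probability one. Every terminal and every base leads to the sink with probability at least $1/2$, and no other state has a non-zero reward. So all policies reach the sink, and all values are bounded as $t\to0$.

Normalize the value of a state $u$ of latch $i$ to $\lambda^{-i}(V_\pi(u)-V_\pi(\beta_i))$. This preserves the averaging equations of Figure 1. Subtracting the equation of the base from that of a terminal gives the prescribed value $\alpha_0+\sum_k\alpha_kH_k$. Finally, each latch contributes $S+2L+3\le3S$ states. □

*Proof of Lemma 6.* *Part 1.* Increasing $q_j$ leaves the lanes above $j$ unchanged and flips $y_j$. In lane $j$, it adds $s_j$ to the pattern, removes $s_j+1$, and moves the front to $s_j+2$, as far as these latches exist.

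Let $j>1$ and $a=a_{j-1}$. Before the change, the pattern of lane $j-1$ consists of all $s\equiv a$, and $y_{j-1}=a$ because $B$ is odd. Afterwards, the input bit is $1-a$ and the digit is $0$. So the front is latch $1-a$, the bit $y_{j-1}$ is still $a$, and the pattern loses latch $0$ exactly when $a=0$. The lower lanes are unchanged.

*Part 2.* First suppose that no leftover is set. We proceed from lane $d$ downwards, assuming that lane $\ell$ has input $a_\ell$.

Latch $0$ is a front or lies in the pattern exactly when $a_\ell=0$. A latch $s>0$ is a front or lies in the pattern exactly when $s-1$ is outside the pattern. Hence these latches have $g=1$, and all others have $g=1-M_\ell$. The output is

$$\sum_{i=q_\ell}^{B-1}(-1)^i\quad\text{if }a_\ell=0,\qquad\qquad\sum_{i=0}^{q_\ell-1}(-1)^i\quad\text{if }a_\ell=1.$$

In both cases it equals $y_\ell$.

Now consider the leftovers of $q^+$, where $q$ has level $j$. If $(j,s_j+1)$ is set, it is stale with $h=1-M_j$. This raises $g$ at the next latch, if there is one. That latch is an unset front, so its $h$ remains $0$.

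The leftover enters the output only if $a_j=0$. Its coefficient is then $(-1)^{q_j}$, and the new output bit is $q_j\bmod2$. So $r_j$ becomes $1-M_j$ instead of $0$, or $M_j$ instead of $1$. In either case the sign of $g$ at $(j-1,0)$ is unaffected.

That latch is either an unset front or a leftover. If it is a set leftover, it is stale and raises $g$ at the unset front $(j-1,1)$. It does not enter the output of its lane, since its index is even. Nothing else is affected, apart from the clock when $j=1$.

In all cases $1-M_1\le r_1\le M_1$. For lanes $\ell\ge2$ this gives $|c|<8S^2$, so $2|c|+S<20S^2-1$. For lane 1 we have $2|c|+S=3S<4S-1$. □

*Proof of the last two assertions of Theorem 8.* Let $N$ be the number of states. All rewards and transition probabilities are polynomials in $t$ of degree at most two, with rational coefficients of bit length polynomial in $N$.

Fix a policy, and let $P$ be its transition matrix on the states other than the sink. For $0<t\le\lambda^n/(8Qn)$, the determinant $\det(I-P)$ is positive. By Cramer's rule, its product with any difference of action values is a polynomial in $t$. After clearing denominators, the coefficients are integers of absolute value at most $2^m$, where $m$ is polynomial in $N$ and independent of the policy.

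A non-zero polynomial of this kind has no root in $(0,2^{-m-1}]$. Hence some $t=2^{-\mathrm{poly}(N)}$ yields all the signs established in Lemma 3.

Fix this $t$ and introduce a discount factor $\gamma$. The proof uses only strict inequalities between action values, and these hold at $\gamma=1$. The same root bound, applied to polynomials in $1-\gamma$, shows that they persist for some $\gamma=1-2^{-\mathrm{poly}(N)}$. □
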